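\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\htop}{h_{\mathrm{top}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Exact regularity of coboundaries]{Parabolic flows on the torus and the exact regularity of coboundaries}
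\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the flow along the stable foliation of a smooth Anosov map of the two-torus. Giulietti and Liverani found finitely many distributional conditions which suffice for an observable to be a Lipschitz coboundary. They left open whether such conditions are necessary, whether any of them is non trivial, and what happens for other H\"older exponents. We compute the H\"older exponent of the solution of the cohomological equation for every smooth observable. Below an explicit critical exponent $\theta_*\in(1,2]$, the regularity is characterized by finitely many eigendistributions of a single transfer operator, and each eigenvalue produces an explicit exponent. Unless the stable foliation is smooth, some smooth observable of zero average is not a Lipschitz coboundary, and no non-zero smooth observable has a solution of exponent larger than $\theta_*$. Explicit examples have arbitrarily many obstructions and arbitrarily small exponents.
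\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The cohomological equation of a {\em parabolic} flow is often obstructed by distributions which are not measures. This was discovered by Forni \cite{Fo97} for flows on higher genus surfaces, and by Flaminio and Forni \cite{FF} for horocycle flows. Distributions occur in {\em hyperbolic} dynamics too, as eigenvectors of transfer operators on anisotropic Banach spaces \cite{GoL06,GoL08}. Giulietti and Liverani \cite{GL} connected the two phenomena in a non algebraic model, a flow on the two-torus renormalized by an Anosov map.\footnote{ Numbered statements of \cite{GL} are quoted from its arXiv version.} Their scheme has since been applied to linear pseudo-Anosov maps \cite{FGL}, to nilflows \cite{BS} and to horocycle averages in variable curvature \cite{AB}. Here we return to the original model and determine the regularity of its coboundaries.

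The setting is as follows (precise definitions are in Section \ref{sec:results}). Let $F$ be a $\cC^\infty$ Anosov diffeomorphism of $\bT^2$, let $V$ be a unit vector field spanning the stable bundle, and let $\phi_t$ be its flow. In general $V$ is only $\cC^{1+\alpha}$. The flow is minimal and has a unique invariant probability measure $\mu$. The two main theorems of \cite{GL} address two questions about a smooth observable $g$.
\vskip.2cm
{\bf First question}: How large is $\int_0^tg\circ\phi_s\,ds-t\mu(g)$?
\vskip.2cm
\noindent By \cite[Theorem 2.8]{GL}, up to a bounded remainder this is governed by the eigenvalues of modulus at least one of a transfer operator. Baladi \cite{Ba} showed that the leading eigenvalue is the only such one; see Forni \cite{Fo22} and Carrand \cite{Ca} for logarithmic bounds by other methods. So only the remainder is left: if $\mu(g)=0$, there is a continuous function $h$, unique up to a constant, with
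\begin{equation}\label{eq:cob}
\int_0^tg\circ\phi_s\,ds=h\circ\phi_t-h\qquad\text{for all }t\in\bR.
\end{equation}
We abbreviate \eqref{eq:cob} as $Vh=g$ and call $h$ the {\em solution}. The size of the ergodic integral over an orbit segment which almost closes up is then the modulus of continuity of $h$. This leads to the
\vskip.2cm
{\bf Second question}: What is the H\"older exponent of $h$?
\vskip.2cm
\noindent The answer expected in \cite[Section 1]{GL} is a finite list of obstructions $O_i$ and of exponents $r_i$, the regularity of $h$ being decided by the first obstruction which does not vanish on $g$. What is proven there is a sufficient condition for $h$ to be Lipschitz, in terms of three transfer operators \cite[Theorem 2.12]{GL}, and the lower bound $\frac12-c\gamma$ for the exponent when $F$ belongs to a family of $\gamma$-perturbations of a linear map \cite[Corollary 5.12]{GL}. The necessity of the conditions is left open \cite[Remark 2.13]{GL}. So is the following point, see \cite[Remark 5.10]{GL} and \cite{Ba}.
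\vskip.2cm
{\bf Third question}: Is there any obstruction besides $\mu$?
\vskip.2cm
We answer the last two questions. Let $\chi^u(P)$ and $-\chi^s(P)$ be the Lyapunov exponents of a periodic point $P$, and set
\begin{equation}\label{eq:constants}
\chi_*=\sup_P\chi^u(P),\qquad \theta_*=1+\inf_P\frac{\chi^s(P)}{\chi^u(P)}.
\end{equation}
Always $\chi_*\geq\htop$, the topological entropy of $F$. If equality holds, then $V$ and all the solutions are smooth. Otherwise there are finitely many eigendistributions $O_1,\dots,O_N$ of the transfer operator, with eigenvalues $\rho_1,\dots,\rho_N$, such that for every smooth $g\neq0$ of zero average
\begin{equation}\label{eq:formula}
\theta(g):=\sup\{\theta\;:\;h\in\cC^\theta\}=\min\left(\{\theta_*\}\cup\left\{\frac{\ln|\rho_i|^{-1}}{\chi_*}\;:\;O_i(g)\neq0\right\}\right).
\end{equation}
Moreover $e^{-\htop}$ is then one of the $\rho_i$, and some smooth $g$ has $\theta(g)\leq\htop/\chi_*<1$. For the perturbations studied in \cite{GL} we find $N=1$, and the only possible exponents are $\htop/\chi_*=1-\cO(\gamma)$ and $2$.

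\begin{rem}
We use the spectral theory of \cite{GoL08,GL,Ba} as a black box, and the smoothed ergodic integrals of \cite{GL}. The alternative, for a Weierstrass type series, between smoothness and an exponent fixed by the expansion rate is classical for expanding maps, see \cite{Be,PU} and, recently, \cite{MS}. Detecting the roughness of an invariant foliation at a periodic point goes back to Anosov, see \cite{HK,Ha}. The examples of Section \ref{sec:many} are variants of maps in \cite{SBJ,PS}. For {\em linear} pseudo-Anosov maps, obstructions to $\cC^k$ solutions were described in \cite{FGL}.
\end{rem}

\begin{rem}
We assume $F\in\cC^\infty$ throughout. Our results decide whether $h\in\cC^\theta$ for every $\theta\neq\theta_*$, but we do not treat the single value $\theta=\theta_*$. Nor do we address the conjecture on horocycle flows formulated in \cite{GL}.
\end{rem}

The paper is organized as follows. Section \ref{sec:results} contains the definitions and the statements. Section \ref{sec:regularity} characterizes the regularity below $\theta_*$, and Section \ref{sec:critical} shows that $\theta_*$ cannot be exceeded. Section \ref{sec:nontrivial} answers the third question. In Section \ref{sec:examples} we work out two families of examples. Appendix \ref{app:foliation} collects the facts we need on the stable foliation, and Appendix \ref{app:spaces} those on the Banach spaces.
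\vskip.2cm
{\bf Notation.} For $\theta\notin\bZ$, $\cC^\theta$ is the usual H\"older space. As a member of this scale, the space of exponent $\theta=1$ is the Zygmund class; elsewhere $\cC^k$ has its usual meaning. Smooth means $\cC^\infty$. The positive constants $C,c$ may vary from line to line, and never depend on the number $n$ of iterations or on the scale $\delta$.

\section{Definitions and main Results}\label{sec:results}

Let $F$ be a smooth Anosov diffeomorphism of $\bT^2$ with splitting $E^s\oplus E^u$. Passing to $F^2$ if necessary, we assume that $F$ preserves the orientation of both bundles. Let $V$ be a continuous unit vector field spanning $E^s$.\footnote{ In \cite{GL} the length $\|V\|$ is any smooth positive function. Dividing $g$ by $\|V\|$ reduces that case to ours.} For $\xi\in\bT^2$ and $n\in\bZ$ set
\[
\nu_n(\xi)=\|D_\xi F^n|_{E^s}\|,\qquad\Lambda_n(\xi)=\|D_\xi F^n|_{E^u}\|,\qquad\lambda=e^{\htop}.
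\]
If $P$ has period $m$, then $\chi^u(P)=\frac1m\ln\Lambda_m(P)$ and $\chi^s(P)=-\frac1m\ln\nu_m(P)$. The numbers $\chi_*$ and $\theta_*$ are defined by \eqref{eq:constants}.

The map $F$ is conjugate to a linear automorphism $L$ by a homeomorphism homotopic to the identity \cite[Theorem 18.6.1]{KH}. Let $\ell\neq0$ be a linear form on $\bR^2$ with $\ell\circ L=\lambda\ell$, and let $U:\bR^2\to\bR$ be the composition of $\ell$ with the lift of the conjugacy. Then $U$ is constant on stable leaves, $\ell-U$ is periodic, and $U\circ F=\lambda U$ for a suitable choice of the lifts. The next two lemmata are essentially known. We prove them in Appendix \ref{app:foliation}.

\begin{lem}\label{lem:V}
We have $1<\theta_*\leq2$, and if $\theta_*=2$ then $\chi^s(P)=\chi^u(P)$ for all $P$. The field $V$ belongs to $\cC^\theta$ for every $\theta<\theta_*$.
\end{lem}

\begin{lem}\label{lem:rigid}
We have $\chi_*\geq\htop$, and the following are equivalent.
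\begin{enumerate}[(a)]
\item $\chi_*=\htop$.
\item $\chi^u(P)=\htop$ for every periodic point $P$.
\item $V$ is smooth.
\item $V$ is smooth along some unstable arc.
\item $U$ is continuously differentiable.
\end{enumerate}
If they hold, every smooth $g$ with $\mu(g)=0$ has a smooth solution. If they fail, the integral of $\ln\Lambda_1$ for the measure of maximal entropy is larger than $\htop$.
\end{lem}

\begin{defin}
We call $F$ {\em rigid} if the conditions of Lemma \ref{lem:rigid} hold.
\end{defin}

The renormalization acts on observables by $\cL g=(g/\nu_1)\circ F^{-1}$, and
\begin{equation}\label{eq:intertwine}
\cL(Vh)=V(h\circ F^{-1}).
\end{equation}
Since $\nu_1$ is not smooth, $\cL$ does not preserve $\cC^\infty(\bT^2)$. As in \cite{GoL08,GL}, we let the observables depend also on a direction.

\begin{defin}
Let $\bg(\xi,v)$ range over the smooth complex functions of $\xi\in\bT^2$ and $v\in\bR^2\setminus\{0\}$ which are positively homogeneous of degree one in $v$. We denote by $\cA$ the space of the functions $g(\xi)=\bg(\xi,V(\xi))$.
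\end{defin}

The choice $\bg=g(\xi)\|v\|$ shows that $\cC^\infty(\bT^2)\subset\cA$. A smooth one-form $\omega$ is also an admissible $\bg$, so $\omega(V)\in\cA$. By Lemma \ref{lem:V}, $\cA\subset\cC^\theta$ for all $\theta<\theta_*$. The operator $\cL$ is induced by
\[
\cL\bg(\xi,v)=\bg(F^{-1}\xi,D_\xi F^{-1}v),
\]
hence it is a bijection of $\cA$. This lift is the operator $\cL_{\bF}$ of \cite{GL}. It acts on the anisotropic spaces $\cB^{p,q}$, which are completions of the space of the smooth $\bg$ (see Appendix \ref{app:spaces}). We will use the following facts, which are \cite[Proposition 2.7, Lemma 2.11, Lemma B.4]{GL} together with \cite[Theorem 2.1]{Ba}.

\begin{prop}\label{prop:spectrum}
For every $\varrho\in(0,1)$ there are integers $p,q\geq1$ such that:
\begin{enumerate}[(i)]
\item $\cL$ is bounded on $\cB^{p,q}$, with essential spectral radius smaller than $\varrho$;
\item $\lambda$ is an algebraically simple eigenvalue, it is the only eigenvalue of modulus at least one, and $\mu\circ\cL=\lambda\mu$;
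\item if $\vf$ is smooth and supported in a fixed compact interval, then for all $\xi$
\[
\left|\int\vf(t)g(\phi_t\xi)\,dt\right|\leq C\|\vf\|_{\cC^{p+q}}\|\bg\|_{p,q}.
\]
\end{enumerate}
\end{prop}

We can now state our first main result.

\begin{thm}\label{thm:main}
There exist $N\geq0$, linearly independent functionals $O_1,\dots,O_N$ on $\cA$, and numbers $\rho_i$ with $e^{-\theta_*\chi_*}<|\rho_i|<1$, with the following property. Set
\[
r_i=\frac{\ln|\rho_i|^{-1}}{\chi_*}\in(0,\theta_*).
\]
Let $g\in\cA$ with $\mu(g)=0$, and let $0<\theta<\theta_*$. Then $Vh=g$ has a solution in $\cC^\theta$ if and only if
\[
O_i(g)=0\ \text{ whenever }r_i<\theta,\qquad O_i(\cL g-\rho_ig)=0\ \text{ whenever }r_i=\theta.
\]
For any $p,q$ associated by Proposition \ref{prop:spectrum} to $\varrho=e^{-\theta_*\chi_*}$, the map $\bg\mapsto O_i(g)$ is a generalized eigenvector of the dual of $\cL$ on $\cB^{p,q}$, with eigenvalue $\rho_i$.
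\end{thm}

\begin{rem}
The condition at $r_i=\theta$ is void in the absence of Jordan blocks. If no $r_i$ equals one, then $g$ is a Lipschitz coboundary if and only if $\mu(g)=0$ and $O_i(g)=0$ for all $r_i<1$, and in this case $h\in\cC^{1+\ve}$ for some $\ve>0$. In every case the Lipschitz coboundaries contain the common kernel of $\mu,O_1,\dots,O_N$, so they are exactly the common kernel of some linear combinations of these functionals.
\end{rem}

The range of exponents in Theorem \ref{thm:main} cannot be enlarged, in a strong sense.

\begin{thm}\label{thm:critical}
Assume that $F$ is not rigid. If $g\in\cC^\infty(\bT^2)$ has a solution in $\cC^\theta$ for some $\theta>\theta_*$, then $g=0$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:critical} together give \eqref{eq:formula}. It remains to see that the obstructions exist, and that they do not all vanish on the smaller space $\cC^\infty(\bT^2)$.

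\begin{thm}\label{thm:nontrivial}
Assume that $F$ is not rigid. Then there are an index $i$ with $\rho_i=\lambda^{-1}$ and a function $g\in\cC^\infty(\bT^2)$ such that $\mu(g)=0$ and $O_i(g)\neq0$. In particular $\theta(g)\leq\htop/\chi_*<1$.
\end{thm}

Thus, if all the smooth functions of zero average are Lipschitz coboundaries, then they are all smooth coboundaries, and this happens exactly when $F$ is rigid.

\section{Coboundary regularity}\label{sec:regularity}

For $0<\theta<\theta_*$ define
\[
\cZ^\theta=\{g\in\cA\;:\;g=Vh\text{ for some }h\in\cC^\theta\},\qquad\cZ=\bigcap_{\theta<\theta_*}\cZ^\theta.
\]
By \eqref{eq:intertwine} these spaces are invariant under $\cL$ and $\cL^{-1}$. The obstructions will be the functionals on the quotient $\cQ=\cA/\cZ$.

\subsection{Proof of our first main result}\ \newline
The proof rests on three lemmata. The first two compare an eigenvalue with a H\"older exponent.

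\begin{lem}\label{lem:upper}
Let $0<\theta<\theta'<\theta_*$ and $|\rho|\leq e^{-\theta\chi_*}$. If $g\in\cA$ and $(\cL-\rho)g\in\cZ^{\theta'}$, then $g\in\cZ^\theta$.
\end{lem}

\begin{lem}\label{lem:lower}
Let $0<\theta<\theta_*$ and $g\in\cZ^\theta$.
\begin{enumerate}[(a)]
\item If $|\rho|>e^{-\theta\chi_*}$ and $(\cL-\rho)g\in\cZ$, then $g\in\cZ$.
\item If $|\rho|=e^{-\theta\chi_*}$ and $(\cL-\rho)^2g\in\cZ$, then $(\cL-\rho)g\in\cZ$.
\end{enumerate}
\end{lem}

To state the third, fix a smooth function $\psi$ equal to one on $(-\infty,\frac12]$ and to zero on $[1,\infty)$. Let $\tau(\xi,t)=\int_0^t\nu_1(\phi_s\xi)\,ds$, so that $F\phi_t\xi=\phi_{\tau(\xi,t)}F\xi$. Define
\[
Bg(\xi)=\int_0^\infty\big[\psi(\tau(\xi,t))-\psi(t)\big]g(\phi_t\xi)\,dt,\qquad B'g(\xi)=\int_0^\infty\psi'(t)g(\phi_t\xi)\,dt.
\]
The two test functions are uniformly smooth in $t$ and supported in a fixed compact subset of $(0,\infty)$. So, by Proposition \ref{prop:spectrum}(iii),
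\begin{equation}\label{eq:seminorm}
\|g\|_*:=\|Bg\|_\infty+\|B'g\|_\infty\leq C\|\bg\|_{p,q}.
\end{equation}
Let $\cA_\varrho$ be the $\cL$-invariant space of the $g\in\cA$ with $\limsup_{n\to\infty}\|\cL^ng\|_*^{1/n}\leq\varrho$. Take $p,q$ associated to $\varrho$, and let $\Pi$ be the finite rank spectral projector of $\cL$ for the region $|z|>\varrho$. By \eqref{eq:seminorm},
\begin{equation}\label{eq:kernel}
\Pi\bg=0\quad\Longrightarrow\quad g\in\cA_\varrho.
\end{equation}
In particular $\cA_\varrho$ has finite codimension for every $\varrho\in(0,1)$.

\begin{lem}\label{lem:finite}
For $\varrho=e^{-\theta_*\chi_*}$ we have $\cA_\varrho\subset\cZ$.
\end{lem}

We postpone the three proofs and deduce the theorem.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $\varrho=e^{-\theta_*\chi_*}$. By density, $\Pi$ maps the smooth $\bg$ onto its range. By \eqref{eq:kernel} and Lemma \ref{lem:finite}, the rule $\Pi\bg\mapsto g+\cZ$ defines a linear map from the range of $\Pi$ onto $\cQ$, and this map commutes with $\cL$. Hence $\cQ$ is finite dimensional and each functional on $\cQ$ extends continuously to $\cB^{p,q}$. Also, the eigenvalues of $\cL$ on $\cQ$, counted with multiplicity, are among those of modulus larger than $\varrho$ on $\cB^{p,q}$.

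Write $\cQ=\bigoplus_\rho\cQ_\rho$ for the decomposition in generalized eigenspaces. The functional $\mu$ is defined on $\cQ$. By Proposition \ref{prop:spectrum}(ii), $\cQ_\lambda$ is a line, the kernel of $\mu$ is the sum of the other $\cQ_\rho$, and these have $|\rho|<1$. For each $\rho\neq\lambda$ choose a basis of the dual of $\cQ_\rho$, extended by zero on the other summands. These are the $O_i$.

Fix $\theta<\theta_*$. The subspace $\cZ^\theta/\cZ$ is invariant, so it is the direct sum of its intersections $\cQ^\theta_\rho$ with the $\cQ_\rho$. We compute them.

If $|\rho|<e^{-\theta\chi_*}$, then $\cQ_\rho^\theta=\cQ_\rho$. Indeed, if $(\cL-\rho)^kg\in\cZ$, apply Lemma \ref{lem:upper} $k$ times, with exponents close to $\theta$ and decreasing to it.

If $|\rho|>e^{-\theta\chi_*}$, then $\cQ^\theta_\rho$ contains no eigenvector by Lemma \ref{lem:lower}(a). So $\cQ^\theta_\rho=\{0\}$.

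If $|\rho|=e^{-\theta\chi_*}$, then $\cQ^\theta_\rho$ contains all the eigenvectors in $\cQ_\rho$ by Lemma \ref{lem:upper}, and it contains no Jordan chain of length two by Lemma \ref{lem:lower}(b). So $\cQ^\theta_\rho$ is the kernel of $\cL-\rho$ on $\cQ$.

These three cases are the statement of the theorem.
\end{proof}

\subsection{Regularity along unstable leaves}\ \newline\label{sec:leaves}
It is enough to test the regularity of a solution on a single arc.

\begin{lem}\label{lem:holonomy}
Let $g\in\cA$, let $h$ be a continuous solution, and let $\theta<\theta_*$. If $h$ is $\cC^\theta$ along some unstable arc, then $h\in\cC^\theta(\bT^2)$.
\end{lem}
\begin{proof}
Let $\gamma$ be a smooth parametrization of the open arc and fix $\theta'\in(\max\{1,\theta\},\theta_*)$. The map $(t,y)\mapsto\phi_t\gamma(y)$ is a local $\cC^{\theta'}$ diffeomorphism, and it is onto by minimality. In these charts $h$ is the sum of $h(\gamma(y))$ and of the $\cC^{\theta'}$ function $\int_0^tg(\phi_s\gamma(y))\,ds$.
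\end{proof}

We use the affine parameters of the unstable leaves \cite{KaL}. These are smooth, orientation preserving diffeomorphisms $\Phi_\xi:\bR\to W^u(\xi)$, uniformly smooth on $[-1,1]$, with
\[
\Phi_\xi(0)=\xi,\qquad\|\Phi_\xi'(0)\|=1,\qquad F\Phi_\xi(t)=\Phi_{F\xi}(\Lambda_1(\xi)t).
\]
Two of them with the same image differ by an affine map. The second differences $\Delta_\delta u(\xi)=u(\Phi_\xi(\delta))-2u(\xi)+u(\Phi_\xi(-\delta))$ satisfy
\begin{equation}\label{eq:scaling}
\Delta_\delta(u\circ F^n)(\xi)=(\Delta_{\Lambda_n(\xi)\delta}\,u)(F^n\xi),\qquad n\in\bZ.
\end{equation}
If $u\in\cC^\theta$ and $0<\theta<2$, then $|\Delta_\delta u|\leq C\min\{1,\delta^\theta\}$. Conversely, a continuous function which satisfies this bound at the points of an unstable arc is $\cC^\theta$ inside the arc.

Apply Lemma \ref{lem:mane} to $\ln\Lambda_1$, and let $I_*$ be a local unstable leaf through a point in the support of a maximizing measure. By bounded distortion, for $n\geq0$,
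\begin{equation}\label{eq:extremal}
\Lambda_n\leq Ce^{n\chi_*}\ \text{ on }\bT^2,\qquad\Lambda_{-n}\leq Ce^{-n\chi_*}\ \text{ on }I_*.
\end{equation}

\begin{proof}[{\bf Proof of Lemma \ref{lem:upper}}]
Let $(\cL-\rho)g=Vk$ with $k\in\cC^{\theta'}$, and set $h=\sum_{j\geq0}\rho^jk\circ F^{j+1}$. By \eqref{eq:intertwine}, the derivative along $V$ of the sum of the first $n$ terms is $g-\rho^n\cL^{-n}g$. This converges uniformly to $g$, because $\cL^{-n}g=\nu_n\cdot g\circ F^n$. So $Vh=g$. By \eqref{eq:scaling} and \eqref{eq:extremal},
\[
|\Delta_\delta h|\leq C\sum_{j\geq0}e^{-j\theta\chi_*}\min\{1,(e^{j\chi_*}\delta)^{\theta'}\}\leq C\delta^\theta.
\]
Lemma \ref{lem:holonomy} concludes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:lower}}]
Let $h\in\cC^\theta$ be the solution for $g$, and write $Tu=u\circ F^{-1}$. Set $h_1=h$ in case (a) and $h_1=(T-\rho)h$ in case (b). We must show that $h_1\in\cC^{\theta'}$ for each $\theta'\in(\theta,\theta_*)$. By hypothesis $k=(T-\rho)h_1$ belongs to $\cC^{\theta'}$, and
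\[
\rho^{-n}T^nh_1=h_1+\sum_{j=0}^{n-1}\rho^{-j-1}T^jk.
\]
Fix $\xi\in I_*$ and $\delta>0$. By \eqref{eq:scaling} and \eqref{eq:extremal},
\[
|\rho^{-j}\Delta_\delta T^jk(\xi)|\leq Ce^{-j(\theta'-\theta)\chi_*}\delta^{\theta'},\qquad
|\rho^{-n}\Delta_\delta T^nh(\xi)|\leq C\big(e^{-\theta\chi_*}/|\rho|\big)^n\delta^\theta.
\]
By the first bound, $\rho^{-n}\Delta_\delta T^nh_1(\xi)$ has a limit $l$, and $|\Delta_\delta h_1(\xi)-l|\leq C\delta^{\theta'}$.

In case (a) the second bound gives $l=0$. In case (b) it shows that
\[
\sum_{j=0}^{n-1}\rho^{-j-1}\Delta_\delta T^jh_1(\xi)=\rho^{-n}\Delta_\delta T^nh(\xi)-\Delta_\delta h(\xi)
\]
is bounded in $n$. Since the terms of the sum converge to $l/\rho$, again $l=0$. Thus $h_1$ is $\cC^{\theta'}$ inside $I_*$, and Lemma \ref{lem:holonomy} applies.
\end{proof}

\subsection{Finitely many obstructions}\ \newline
We first lose a lot by interpolation, and then recover the loss by Lemma \ref{lem:upper}.

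\begin{proof}[{\bf Proof of Lemma \ref{lem:finite}}]
Fix $1<\theta<\theta'<\theta''<\theta_*$. Define
\[
Ag=\int_0^\infty\psi(t)\,g\circ\phi_t\,dt,\qquad h_n=-(A\cL^ng)\circ F^n.
\]
A change of variables gives $(A\cL g)\circ F-Ag=Bg$, and an integration by parts gives $VAg=-g-B'g$. Hence
\begin{equation}\label{eq:telescope}
h_{n+1}-h_n=-(B\cL^ng)\circ F^n,\qquad Vh_n=g+\nu_n\cdot(B'\cL^ng)\circ F^n.
\end{equation}
The operators $A$, $B$, $\cL$ and the composition with $F$ are bounded on $\cC^{\theta''}$, since $V\in\cC^{\theta''}$. So there is $K$, independent of $g$, such that $\|h_{n+1}-h_n\|_{\cC^{\theta''}}\leq K^{n+1}\|g\|_{\cC^{\theta''}}$. If $g\in\cA_{\varrho'}$, then $\|h_{n+1}-h_n\|_\infty\leq C(2\varrho')^n$ and, by interpolation,
\[
\|h_{n+1}-h_n\|_{\cC^{\theta'}}\leq C\left[(2\varrho')^{1-\theta'/\theta''}K^{\theta'/\theta''}\right]^n.
\]
Choose $\varrho'\in(0,\varrho)$ so small that the bracket is less than one. Then $h_n$ converges in $\cC^{\theta'}$, and the limit is a solution by \eqref{eq:telescope}. Thus $\cA_{\varrho'}\subset\cZ^{\theta'}$.

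The space $\cA_\varrho/\cA_{\varrho'}$ is finite dimensional, and the eigenvalues of $\cL$ on it have modulus at most $\varrho$. To see the latter, suppose $g\in\cA_\varrho$, $g'=(\cL-\rho)g\in\cA_{\varrho'}$ and $|\rho|>\varrho$. Letting $m\to\infty$ in $\cL^ng=\rho^{-m}\cL^{n+m}g-\sum_{j<m}\rho^{-j-1}\cL^{n+j}g'$ yields
\[
\|\cL^ng\|_*\leq\sum_{j\geq0}|\rho|^{-j-1}\|\cL^{n+j}g'\|_*,
\]
so $g\in\cA_{\varrho'}$.

Consequently, for each $g\in\cA_\varrho$, a finite product of factors $\cL-\rho$ with $|\rho|\leq\varrho$ sends $g$ into $\cZ^{\theta'}$. Remove the factors one at a time by Lemma \ref{lem:upper}, with exponents decreasing from $\theta'$ to $\theta$. This gives $g\in\cZ^\theta$, and $\theta<\theta_*$ was arbitrary.
\end{proof}

\section{The critical exponent}\label{sec:critical}

Near a periodic point the stable leaves depend on the transversal parameter through a single rough function. If the solution is more regular than this function, then its coefficient must vanish in every identity satisfied by the leaves. Two such identities will force $g$ to have constant sign.

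\subsection{Some preliminary facts}\ \newline\label{sec:normal}
Let $P$ be a periodic point. Replacing $F$ by a power, we assume that it is fixed. Set $\nu=\nu_1(P)$, $\Lambda=\Lambda_1(P)$ and $\beta=\chi^s(P)/\chi^u(P)$, so that $\nu=\Lambda^{-\beta}$. By the normal form theorem of Sternberg and Chen \cite[Section 6.6]{KH}, there are smooth coordinates centered at $P$ in which $F$ is either linear or of the form $(\nu xA_1(x^iy^j),\Lambda yA_2(x^iy^j))$. Here $A_1,A_2$ are smooth, $A_1(0)=A_2(0)=1$, and $j/i=\beta$ is in lowest terms. We only retain that
\begin{equation}\label{eq:normal}
F(x,y)=\big(\nu x(1+xy\,a(x,y)),\,\Lambda y(1+xy\,b(x,y))\big),
\end{equation}
with $a,b$ smooth, and that $b(x,0)$ is constant if $\beta=1$. We may assume $dx(V)>0$.

Let $S(x,y)$ be the slope of $E^s$ and $\sigma(y)=S(0,y)$. The stable leaf through $(0,y)$ is the graph of $G(\cdot,y)$, where $\partial_xG=S(x,G)$ and $G(0,y)=y$. We write $\bg(x,y,s)$ for the value of $\bg$ on the vector with coordinates $(1,s)$.

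\begin{lem}\label{lem:expansion}
Assume that $F$ is not rigid and let $\theta>\theta_*$. One can choose $P$ and a non integer $\eta\in(1,\theta)$ so that the following holds as $y\to0$.
\begin{enumerate}[(i)]
\item There is no polynomial $R$ with $\sigma(y)=R(y)+\cO(|y|^\eta)$.
\item If $u(x,y,s)$ is of class $\cC^\theta$, then, uniformly for small $x$,
\[
u(x,G,\partial_xG)=R_x(y)+\sigma(y)\,(xu_y+u_s)(x,0,0)+\cO(|y|^\eta),
\]
where $R_x$ is the Taylor polynomial of $u(x,\cdot,0)$ at zero of degree $\lfloor\eta\rfloor$.
\end{enumerate}
\end{lem}

\subsection{Proof of our second main result}\ \newline
By (i), a relation $R(y)+c_0\sigma(y)=\cO(|y|^\eta)$, with $R$ a polynomial, forces $c_0=0$. Since $\eta>1$, it then forces $R'(0)=0$. We refer to this as {\em comparing the coefficients} of $\sigma$ and of $y$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:critical}}]
We may assume that $g$ is real. Let $h_0\in\cC^\theta$ be its solution. For $n\geq0$ consider $\bg=\cL^n(g\|v\|)$, whose solution is $h=h_0\circ F^{-n}$. Along the leaves,
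\[
h(x,G(x,y))-h(0,y)=\int_0^x\bg(t,G(t,y),\partial_tG(t,y))\,dt.
\]
Apply Lemma \ref{lem:expansion}(ii) and compare the coefficients of $y$ and of $\sigma$. With all the functions evaluated at $y=s=0$, we obtain
\[
h_y(x)-h_y(0)=\int_0^x\bg_y\,dt,\qquad xh_y(x)=\int_0^x(t\bg_y+\bg_s)\,dt.
\]
Differentiating in $x$ gives $h_y=\bg_s$ on the local stable leaf of $P$. The forms $dh$ and $\partial_v\bg(\cdot,V)$ agree on $V$ by Euler's identity, so they coincide on this leaf. For $h_0$ this says that $\nabla h_0=gV$ on $F^{-n}W^s_{\mathrm{loc}}(P)$. As $n$ is arbitrary and $W^s(P)$ is dense,
\[
\nabla h_0=gV\quad\text{on }\bT^2.
\]
In particular $h_0$ is twice continuously differentiable. Going back to $h$, in the whole chart we have
\[
h_y=\bg_s(x,y,S),\qquad h_x+Sh_y=\bg(x,y,S).
\]
Differentiate the second identity in $y$. The terms containing $S_y$ cancel by the first one, and we are left with $(\partial_x+S\partial_y)h_y=\bg_y(x,y,S)$. Thus the leaves solve the Euler--Lagrange equation of $\bg$:
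\[
\bg_s(x,G,\partial_xG)-\bg_s(0,y,\sigma(y))=\int_0^x\bg_y(t,G,\partial_tG)\,dt.
\]
Compare the coefficients once more. Again at $y=s=0$,
\[
\begin{split}
&\bg_{sy}(x)-\bg_{sy}(0)=\int_0^x\bg_{yy}\,dt,\\
&x\bg_{sy}(x)+\bg_{ss}(x)-\bg_{ss}(0)=\int_0^x(t\bg_{yy}+\bg_{sy})\,dt.
\end{split}
\]
Differentiating in $x$ shows that $\bg_{ss}(x,0,0)$ is constant.

Now $\bg(x,y,s)=g\circ F^{-n}\cdot\|M(1,s)\|$ for an invertible matrix $M=M(x,y)$, and $\partial_s^2\|M(1,s)\|=(\det M)^2\|M(1,s)\|^{-3}>0$. So on $F^{-n}W^s_{\mathrm{loc}}(P)$ the function $g$ has the sign of $g(P)$, and it vanishes if $g(P)=0$. By density, $g\geq0$ everywhere or $g\leq0$ everywhere. Since $\mu(g)=0$ and $\mu$ has full support, $g=0$.
\end{proof}

\subsection{The leaves near a periodic point}

\begin{proof}[{\bf Proof of Lemma \ref{lem:expansion}}]
By Lemma \ref{lem:V} we can choose $P$ with $\beta\leq1$ and $1+\beta<\min\{\theta,2\theta_*-1\}$. Then choose $\theta'\in(1,\theta_*)$ with $1+\beta<2\theta'-1$. Let $\kappa=2$ if $\beta<1$, and $\kappa=1+\theta'$ if $\beta=1$. Finally, fix a non integer $\eta$ with
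\[
1+\beta<\eta<\min\{\theta,\;2\theta'-1,\;1+2\beta,\;\kappa\}.
\]

Write $F=(f_1,f_2)$ and $\tilde b=b+xb_x$. By \eqref{eq:normal},
\[
\partial_xf_1=\nu+\cO(xy),\quad\partial_yf_1=\cO(x^2),\quad\partial_xf_2=\Lambda y^2\tilde b,\quad\partial_yf_2=\Lambda+\cO(xy).
\]
The invariance of $E^s$ reads $S\circ F\cdot(\partial_xf_1+S\partial_yf_1)=\partial_xf_2+S\partial_yf_2$. We have $S(x,0)=0$. Differentiating at $y=0$ gives $S_y(x,0)=\nu S_y(\nu x,0)$, hence $S_y(x,0)=0$. As $S\in\cC^{\theta'}$, it follows that
\begin{equation}\label{eq:apriori}
|S|\leq C|y|^{\theta'},\qquad|S_y|\leq C|y|^{\theta'-1}.
\end{equation}
The invariance relation becomes
\begin{equation}\label{eq:slope}
S=\frac\nu\Lambda\,S\circ F-y^2\tilde b+\cO(|x||y|^{1+\theta'}).
\end{equation}
In particular, at $x=0$,
\begin{equation}\label{eq:sigma}
\sigma(y)=\Lambda^{-1-\beta}\sigma(\Lambda y)-y^2b(0,y).
\end{equation}

To prove (i), suppose that $e=\sigma-R$ is $\cO(|y|^\eta)$. By \eqref{eq:sigma}, the function $k(y)=e(y)-\Lambda^{-1-\beta}e(\Lambda y)$ is smooth. It is $\cO(|y|^\eta)$, so it vanishes at zero to an integer order $m>\eta$. Since $\eta>1+\beta$, iterating backward gives
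\[
e(y)=-\sum_{j\geq1}\Lambda^{j(1+\beta)}k(\Lambda^{-j}y).
\]
The $l$-th derivative of the $j$-th term is $\cO(\Lambda^{j(1+\beta-\max\{l,m\})})$, so the series converges with all its derivatives. Thus $V$ is smooth along the local unstable leaf of $P$, and $F$ is rigid by Lemma \ref{lem:rigid}. This is a contradiction.

To prove (ii), set $d(x,y)=S(x,y)-\sigma(y)$. By \eqref{eq:apriori}, $\sigma(f_2)-\sigma(\Lambda y)=\cO(|x||y|^{1+\theta'})$. Moreover $\tilde b(x,y)-\tilde b(0,y)$ is $\cO(x)$, and it is $\cO(xy)$ if $\beta=1$. So, subtracting \eqref{eq:sigma} from \eqref{eq:slope},
\begin{equation}\label{eq:d}
d=\frac\nu\Lambda\,d\circ F+\cO(|x||y|^\kappa).
\end{equation}
Let $y\neq0$ and $(x_j,y_j)=F^j(x,y)$, and let $n$ be the last time before the orbit leaves a fixed small square centered at $P$. The $x_j$ decay exponentially, so $\sum_{j\leq n}|x_jy_j|\leq C$. Then \eqref{eq:normal} gives $|x_j|\leq C\nu^j$, $|y_j|\leq C\Lambda^j|y|$, and $|y|$ is comparable to $\Lambda^{-n}$. Also $|d(x_n,y_n)|\leq C|x_n|$, since $S$ is Lipschitz. Iterating \eqref{eq:d},
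\[
|d(x,y)|\leq C\Lambda^{-n(1+2\beta)}+C\sum_{j<n}\Lambda^{-j(1+2\beta)}(\Lambda^j|y|)^\kappa\leq C|y|^\eta.
\]
Next, \eqref{eq:apriori} implies $G-y=\cO(|y|^{\theta'})$, and then $\sigma(G)-\sigma(y)=\cO(|y|^{2\theta'-1})$. Since $\partial_xG=\sigma(G)+d(x,G)$, we conclude that
\[
\partial_xG=\sigma(y)+\cO(|y|^\eta),\qquad G=y+x\sigma(y)+\cO(|y|^\eta).
\]
The first derivatives of $u$ are $(\theta'-1)$-H\"older. Therefore
\[
u(x,G,\partial_xG)-u(x,y,0)=(G-y)\,u_y(x,0,0)+\partial_xG\,u_s(x,0,0)+\cO(|y|^{2\theta'-1}),
\]
and (ii) follows by Taylor's formula for $u(x,\cdot,0)$.
\end{proof}

\section{A non trivial obstruction}\label{sec:nontrivial}

In the large space $\cA$ an obstruction comes from cohomology. The difficulty is to show that it is seen by the smooth functions, which form a subspace that is not invariant under $\cL$. We do it by renormalizing functions concentrated near a periodic point. In the limit they become the observables $\bg\,\delta(u)$, carried by an unstable arc $\{u=0\}$, that are described in Lemma \ref{lem:delta}.

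\begin{proof}[{\bf Proof of Theorem \ref{thm:nontrivial}}]
{\em The eigenvalue.} Let $g_0=d\ell(V)\in\cA$. Its solution is $\ell-U$, so $g_0\notin\cZ$ by Lemma \ref{lem:rigid}. On the other hand $\ell\circ F^{-1}-\lambda^{-1}\ell$ is smooth and periodic, and it is a solution for $(\cL-\lambda^{-1})g_0$. Thus $g_0$ is an eigenvector in $\cQ$ with eigenvalue $\lambda^{-1}$. Let $D$ be one of the $O_i$ with $\rho_i=\lambda^{-1}$ and $D(g_0)\neq0$. We view $D$ and $\mu$ as continuous functionals on $\cB^{p,q}$.

Assume by contradiction that $D$ vanishes on the smooth functions of zero average. Then, for some constant $c_0$,
\begin{equation}\label{eq:absurd}
D=c_0\mu\quad\text{on }\cC^\infty(\bT^2).
\end{equation}
We will deduce that $D$ vanishes on all smooth one-forms, against $D(g_0)\neq0$.

{\em The periodic point.} The open set where $E^s$ is not orthogonal to $E^u$ is non empty, for otherwise $V$ would be smooth along the unstable leaves. The measure of maximal entropy has full support. Its unstable exponent is larger than $\htop$ by Lemma \ref{lem:rigid}, and its stable exponent is at most $-\htop$ by Ruelle's inequality. Approximating it by periodic measures \cite{Si}, we find a periodic point $P$ such that
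\[
E^s(P)\not\perp E^u(P),\qquad\chi^u(P)+\chi^s(P)>2\htop.
\]
Replace $F$, $\cL$ and $\lambda$ by the powers corresponding to the period of $P$, and use the coordinates \eqref{eq:normal}. Then $\epsilon_n:=(\nu/\Lambda)^n$ is exponentially smaller than $\lambda^{-2n}$.

{\em Renormalization.} At the points $(0,y)$, the map $F$ acts on the slope $s$ of a tangent vector by
\[
\bF(y,s)=\Big(\Lambda y,\;\frac\Lambda\nu\big(s+y^2b(0,y)\big)\Big).
\]
For a smooth function $f(y,s)$, supported in a small interval in $y$, define the element $\langle f\rangle=f\,dx\,\delta(x)$ of $\cB^{p,q}$. As long as the supports stay in the chart, $\cL\langle f\rangle=\langle f\circ\bF^{-1}\rangle$.

Let $\varsigma(y,s)$ be the Euclidean length of the vector with coordinates $(1,s)$ at $(0,y)$. By the choice of $P$, the number $\kappa=\partial_s\ln\varsigma(0,0)$ is not zero. We have $\bF^{-n}(y,s)=(\Lambda^{-n}y,\epsilon_ns+b_n(y))$, where
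\[
b_n(y)=-\sum_{j=1}^n\epsilon_{n-j}\Lambda^{-2j}y^2\,b(0,\Lambda^{-j}y)
\]
tends to zero exponentially with all its derivatives. Hence, in every $\cC^k$ norm and for bounded $s$,
\begin{equation}\label{eq:varsigma}
\varsigma_n(y,s):=\frac{\varsigma(\bF^{-n}(y,s))}{\varsigma(\bF^{-n}(y,0))}=1+\epsilon_n\big(\kappa s+\cO(e^{-cn})\big).
\end{equation}

Fix a smooth function $\vf(y)$ supported near zero. Then $\langle\vf\varsigma_n\rangle=\cL^n\langle\vf_n\varsigma\rangle$ for a smooth function $\vf_n$ of $y$ alone. The element $\langle\vf_n\varsigma\rangle$ is the limit of $\vf_n(y)\delta_\ve(x)\|v\|$ as $\ve\to0$, and these are smooth functions on the torus. So \eqref{eq:absurd} applies to it. Since $D$ is a generalized eigenvector, on $\cQ$ we can write $D\circ\cL^{-n}=\lambda^nE_n$, where $E_n$ is a polynomial in $n\in\bZ$ with values in the dual of $\cQ$. Therefore, for $n\geq0$,
\[
\lambda^nE_n\langle\vf\varsigma_n\rangle=D\langle\vf_n\varsigma\rangle=c_0\mu\langle\vf_n\varsigma\rangle=c_0\lambda^{-n}\mu\langle\vf\varsigma_n\rangle.
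\]
By \eqref{eq:varsigma}, as $n\to\infty$,
\[
E_n\langle\vf\rangle+\epsilon_n\kappa E_n\langle\vf s\rangle=c_0\lambda^{-2n}\mu\langle\vf\rangle+o(\epsilon_n).
\]
So the polynomial $E_n\langle\vf\rangle$ tends to zero, and it vanishes identically. Multiplying by $\lambda^{2n}$ then gives $c_0\mu\langle\vf\rangle=0$. Dividing by $\epsilon_n$ finally shows that the polynomial $E_n\langle\vf s\rangle$ vanishes identically too.

If $\omega$ is a one-form supported near $P$, then $\omega\,\delta(x)$ has the form $\langle\vf^1+\vf^2s\rangle$, with $\vf^1,\vf^2$ functions of $y$. We have thus proven that $D(\cL^n(\omega\,\delta(x)))=0$ for all $n\geq0$. In other words, $D(\omega\,\delta(u))=0$ for every one-form $\omega$, whenever $\{u=0\}$ is an arc of $W^u(P)$.

{\em Conclusion.} Let $\omega$ be a one-form supported in a small box, anywhere on the torus. Choose coordinates in which the unstable leaves are graphs $x=\gamma_a(y)$ with $\gamma_a(0)=a$. The functions $\gamma_a$ and $J_a=\partial_a\gamma_a$ are smooth in $y$ and depend continuously on $a$ in the $\cC^\infty$ topology.\footnote{ $J_a$ is the Jacobian of the unstable holonomy, and its smoothness along the leaves follows from the usual product formula, see \cite{LMM}.} Let $u_a=x-\gamma_a(y)$. A change of variables shows that, for small $\ve$,
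\[
\omega=\int\omega J_a\,\delta_\ve(u_a)\,da.
\]
By Lemma \ref{lem:delta}, $D(\omega)=\int D(\omega J_a\,\delta(u_a))\,da$, and the integrand is continuous in $a$. It vanishes for a dense set of $a$, because $W^u(P)$ is dense. So $D(\omega)=0$. By a partition of unity $D$ vanishes on all one-forms, which is the desired contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

Both families below preserve the area, so $\theta_*=2$.

\subsection{Perturbations of the linear case}\ \newline
Consider the maps studied in \cite[Section 5.2]{GL}:
\[
F_\gamma(x,y)=\Big(2x+y-\frac\gamma{2\pi}\sin2\pi x,\;x+y-\frac\gamma{2\pi}\sin2\pi x\Big).
\]

\begin{cor}
For small $\gamma\neq0$ there is exactly one obstruction $O_1$, and $r_1=\htop/\chi_*$ satisfies $1-C|\gamma|\leq r_1<1$. Let $g\neq0$ be smooth and of zero average. If $O_1(g)\neq0$, then $h\in\cC^{r_1}$ and $\theta(g)=r_1$. If $O_1(g)=0$, then $\theta(g)=2$. Both cases occur.
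\end{cor}
\begin{proof}
The origin is fixed and the trace of the differential there is $3-\gamma$, so $F_\gamma$ is not rigid. Also $\chi_*\leq\ln\lambda+C|\gamma|$, hence $e^{-2\chi_*}>\lambda^{-5/2}$ for small $\gamma$.

For $\gamma=0$ and $q\geq p$ large, the eigenvalues of $\cL$ are $\lambda,\lambda^{-1},\lambda^{-3},\dots$, all simple \cite[Lemma 5.1]{GL}. The discrete spectrum is stable under the perturbation, see \cite{KeL} and \cite[Section 5.2.1]{GL}. So for small $\gamma$ there are exactly two eigenvalues of modulus larger than $\lambda^{-5/2}$, counting multiplicity. Theorem \ref{thm:main} gives $N\leq1$, and Theorem \ref{thm:nontrivial} gives $N=1$, $\rho_1=\lambda^{-1}$ and the existence of the first case. The rest follows from Theorems \ref{thm:main} and \ref{thm:critical}.
\end{proof}

\subsection{Many obstructions and small exponents}\ \newline\label{sec:many}
Identify $\bT^2$ with $\{|z|=|w|=1\}$. For an integer $K\geq7$ define
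\[
F_K(z,w)=\big(zw\,\mathfrak b(z^K),\;w\,\mathfrak b(z^K)\big),\qquad\mathfrak b(\zeta)=\frac{2\zeta-1}{2-\zeta}.
\]
In angular coordinates the differential is $\left(\begin{smallmatrix}1+t&1\\t&1\end{smallmatrix}\right)$, with $t=3K|2-z^K|^{-2}\in[K/3,3K]$. These matrices are positive and have determinant one. So $F_K$ is Anosov and $\nu_n\leq C(1+K/3)^{-n}$. The largest value of $t$ is attained at the fixed point $(1,1)$, hence $\ln(3K)<\chi_*<\ln(3K+2)$.

\begin{prop}
Let $M$ be the largest integer with $2^M<1+K/6$. The numbers $(-1/2)^m$, $1\leq m\leq M$, are among the $\rho_i$. The Lipschitz coboundaries have codimension at least $M+1$ in $\cC^\infty(\bT^2)$, and some smooth $g$ of zero average has $\theta(g)\leq\ln2/\ln(3K)$.
\end{prop}
\begin{proof}
The map $F_K$ extends holomorphically to a map of the closed bidisc into itself. Write $(z_n,w_n)=F_K^n(z,w)$ and
\[
\Psi_n=(-2)^nw_n=w\prod_{j=0}^{n-1}\big(-2\mathfrak b(z_j^K)\big).
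\]
Then $\Psi_n\circ F_K=-\frac12\Psi_{n+1}$ and $\Psi_n(0,w)=w$. On the unit disc we have
\[
|2\mathfrak b|\leq2,\qquad|2\mathfrak b(\zeta)+1|\leq3|\zeta|,\qquad1-|\mathfrak b(\zeta)|\geq\tfrac13(1-|\zeta|).
\]
By the last inequality, $a_j=-\ln|z_j|$ satisfies $a_{j+1}\geq a_j+\frac16\min\{Ka_j,1\}$. Suppose $|z|\leq e^{-a}$ with $0<a\leq1$. After at most $1+\ln(1/a)/\ln(1+K/6)$ steps we have $Ka_j\geq1$, and from then on $a_j$ grows by at least $1/6$ at each step. So $\Psi_n$ converges uniformly on $\{|z|\leq e^{-a},|w|\leq1\}$, and there
\[
|\Psi_n|\leq Ca^{-\beta},\qquad\beta=\frac{\ln2}{\ln(1+K/6)}.
\]

Fix $\alpha\in(M\beta,1)$ and $m\leq M$. A function $f\in\cC^\alpha$ is a sum of trigonometric polynomials $f_j$ of degree at most $2^j$ in each variable, with $\|f_j\|_\infty\leq C2^{-j\alpha}\|f\|_{\cC^\alpha}$. In $\int\Psi_n^mf_j$ move the integration to the torus $|z|=|w|=e^{-2^{-j}}$. There $|f_j|\leq e^2\|f_j\|_\infty$ by the maximum principle, and $|\Psi_n^m|\leq C2^{jm\beta}$. Summing over $j$, we see that $\lim_n\int\Psi_n^mf$ exists and is bounded by $C\|f\|_{\cC^\alpha}$.

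For $g\in\cC^{1+\alpha}$ we now set
\[
D_m(g)=\lim_{n\to\infty}\int\Psi_n^m\,d\omega,
\]
where $\omega$ is any $\cC^{1+\alpha}$ one-form with $\omega(V)=g$, for instance $g\,\langle V,\cdot\rangle$. If $\omega(V)=Vh$ with $h$ Lipschitz, then the bounded form $\omega-dh$ vanishes on $V$ almost everywhere, so
\[
\left|\int\Psi_n^m\,d\omega\right|=\left|\int d\Psi_n^m\wedge(\omega-dh)\right|\leq C\|V\Psi_n^m\|_\infty\leq C2^{mn}\|\nu_n\|_\infty\longrightarrow0.
\]
Hence $D_m$ is well defined, it is continuous on $\cC^{1+\alpha}$, and it vanishes on Lipschitz coboundaries. In particular it is a functional on $\cQ$. Replacing $\omega$ by its push-forward gives $D_m\circ\cL=(-1/2)^mD_m$. If $\omega$ is smooth and $d\omega$ is $\bar w^m$ times the area form, then $D_m(\omega(V))=1$, because $\Psi_n(0,w)=w$.

Thus $\mu,D_1,\dots,D_M$ are eigenvectors with distinct eigenvalues, and they are linearly independent on $\cA$. They remain so on $\cC^\infty(\bT^2)$, since each element of $\cA$ is a $\cC^{1+\alpha}$ limit of smooth functions. This gives the codimension. For the last claim take a smooth $g$ with $\mu(g)=0$ and $D_1(g)\neq0$, and apply Theorem \ref{thm:main}.
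\end{proof}

\appendix
\section{The stable foliation}\label{app:foliation}

We use Journ\'e's lemma \cite{Jo}: a function which is uniformly $\cC^\theta$ along the leaves of both invariant foliations, with $\theta$ non integer or infinite, is $\cC^\theta$. We also use the following form of Ma\~n\'e's lemma, which combines \cite{LT} with the density of periodic measures \cite{Si}.

\begin{lem}\label{lem:mane}
Let $f$ be H\"older and let $\bar f$ be the supremum of its averages over periodic orbits. Then $\bar f$ is the maximum of the integrals of $f$ for invariant probability measures, and $f\leq\bar f+u\circ F-u$ for some continuous $u$. Equality holds on the support of every maximizing measure.
\end{lem}

Let $e$ be the unit vector field spanning $E^u$ and $e^\perp$ its normal. Then $E^s$ is spanned by $e^\perp+\zeta e$ for a continuous function $\zeta$. The matrix of $DF$ in the frame $(e,e^\perp)$ is triangular, so
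\begin{equation}\label{eq:zeta}
\zeta\circ F=a\zeta+b.
\end{equation}
Here $a$, $b$ and $e$ are uniformly smooth along the unstable leaves, and $a_n=\prod_{j<n}a\circ F^j$ is comparable to $\Lambda_n/\nu_n$.

\begin{proof}[{\bf Proof of Lemma \ref{lem:V}}]
Uniform hyperbolicity gives $\theta_*>1$. Suppose $\chi^s(P)\geq\chi^u(P)$ for all $P$. By Lemma \ref{lem:mane}, $e^{-u\circ F}\det DF\leq e^{-u}$ for some continuous $u$. The two sides have the same integral, so they are equal, and $\chi^s(P)=\chi^u(P)$ for all $P$. This proves the first assertion.

For the second (compare \cite{Ha}), let $1<\theta<\theta_*$. Lemma \ref{lem:mane}, applied to $\ln\nu_1+(\theta-1)\ln\Lambda_1$, gives $a_n^{-1}\leq C\Lambda_n^{-\theta}$. By \eqref{eq:zeta},
\[
\zeta=a_n^{-1}\zeta\circ F^n-\sum_{j=0}^{n-1}a_{j+1}^{-1}\,b\circ F^j.
\]
Given $\xi$ and a small $\delta$, let $n$ be the last time before $\Lambda_n(\xi)\delta$ exceeds one. By bounded distortion, the $j$-th term of the sum, read in the parameter $t\mapsto\Phi_\xi(t/\Lambda_j(\xi))$, has $\cC^2$ norm on $[-1,1]$ at most $Ca_j(\xi)^{-1}$. The term containing $\zeta\circ F^n$ is at most $Ca_n(\xi)^{-1}$ on $\Phi_\xi([-\delta,\delta])$. Therefore
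\[
|\Delta_\delta\zeta(\xi)|\leq C\sum_{j=0}^n\Lambda_j(\xi)^{-\theta}(\Lambda_j(\xi)\delta)^2\leq C\delta^\theta.
\]
So $V$ is uniformly $\cC^\theta$ along the unstable leaves. It is uniformly smooth along the stable ones, and Journ\'e's lemma applies.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:rigid}}]
Let $m$ be the measure of maximal entropy. By Ruelle's inequality, $\htop\leq\int\ln\Lambda_1\,dm\leq\chi_*$. If the first inequality is an equality, then $m$ is the equilibrium state of $-\ln\Lambda_1$. In this case $\ln\Lambda_1$ is cohomologous to the constant $\htop$ \cite{Bo}, and (b) holds. This proves the equivalence of (a) and (b), and the last assertion.

If (b) holds, the conjugacy to $L$ is uniformly smooth along the unstable leaves, with non vanishing derivative \cite{dlL}. By Journ\'e's lemma $U$ is smooth. So is $E^s=\ker dU$, which is (c).

If (c) holds, the return map to a smooth closed transversal is a smooth circle diffeomorphism with quadratic irrational rotation number \cite[Lemma 1.1]{GL}. It is smoothly conjugate to a rotation by Herman's theorem \cite{He}. Fourier series then give a smooth solution for each smooth $g$ with $\mu(g)=0$. The case $g=d\ell(V)$ yields (e).

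If (e) holds, $dU$ is a continuous one-form on $\bT^2$, invariant under the flow and not identically zero. By minimality it has no zeros. As it vanishes on $E^s$, it does not vanish on $E^u$, and $F^*dU=\lambda\,dU$ gives (b).

It remains to show that (d) implies (c). Let $\zeta$ be smooth on a closed unstable arc $I$. Passing to a power of $F$, assume $\Lambda_1\geq2$. Let $\partial$ be the derivative along $e$. By \eqref{eq:zeta},
\[
(\partial^k\zeta)\circ F=a\Lambda_1^{-k}\partial^k\zeta+\sum_{j<k}c_j\partial^j\zeta+c_k
\]
with bounded coefficients. Take $k$ so large that $|a|\Lambda_1^{-k}\leq\frac14$, and set $M_n=\sup_{F^nI}|\partial^k\zeta|$. The arcs $F^nI$ are not shorter than $I$ and $\zeta$ is bounded. So, by interpolation, the lower order terms are at most $\frac14M_n+C$ on $F^nI$. Hence $M_{n+1}\leq\frac12M_n+C$, and the $M_n$ are bounded. The unstable foliation is minimal, so each unstable arc is a limit of arcs contained in the $F^nI$. Thus $\zeta$ is uniformly $\cC^{k-1}$ along all the unstable leaves, for every large $k$. Journ\'e's lemma gives (c).
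\end{proof}

\section{Anisotropic Banach spaces}\label{app:spaces}

We recall the definition in \cite[Appendix B]{GL}. Fix a closed stable cone field, transverse to $E^u$ and strictly invariant under $DF^{-1}$. Let $\Omega$ be the set of the unit vectors in these cones that are oriented as $V$. Given $p,q$, fix $r\geq p+q+2$. The admissible curves $W$ are the uniformly $\cC^r$ curves, of length comparable to a fixed small constant, whose unit tangent vectors lie in $\Omega$. A function on $\Omega$ is integrated on $W$ by evaluating it on these vectors. Then
\[
\|\bg\|_{p,q}=\sup_W\;\sup_{|\alpha|\leq p}\;\sup_{\|\vf\|_{\cC_0^{q+|\alpha|}(W)}\leq1}\left|\int_W\vf\,\partial^\alpha\bg\right|,
\]
where $\partial^\alpha$ is a derivative in the three coordinates of $\Omega$. The space $\cB^{p,q}$ is the completion of the smooth functions for this seminorm.

Let $\delta_\ve$ be a standard compactly supported mollifier on $\bR$.

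\begin{lem}\label{lem:delta}
Let $\bg$ be smooth. Let $u$ be a smooth real function, defined near the projection to $\bT^2$ of the support of $\bg$, whose differential does not vanish on the vectors of $\Omega$. Then $\bg\,\delta_\ve(u)$ converges in $\cB^{p,q}$ as $\ve\to0$, uniformly on compact families of pairs $(\bg,u)$. The limit $\bg\,\delta(u)$ is continuous in $(\bg,u)$ for the $\cC^\infty$ topology, and it depends only on the distribution on $\Omega$ denoted by the same symbol. Moreover $\cL(\bg\,\delta(u))=(\cL\bg)\,\delta(u\circ F^{-1})$.
\end{lem}
\begin{proof}
By a partition of unity we may assume that the support of $\bg$ is small, so that $u$ is a coordinate along each admissible curve which meets it. Then, for $W$, $\alpha$ and $\vf$ as in the definition of the norm,
\[
\int_W\vf\,\partial^\alpha(\bg\,\delta_\ve(u))=\sum_{j\leq|\alpha|}\int\vf_j(t)\,\delta_\ve^{(j)}(t)\,dt.
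\]
The $\vf_j$ do not depend on $\ve$, and they are uniformly bounded in $\cC^{|\alpha|+1}$ because $q\geq1$. So the right hand side equals $\sum_j(-1)^j\vf_j^{(j)}(0)+\cO(\ve)$, uniformly. This proves the convergence. The continuity follows, since it holds for each fixed $\ve$.

The value $\sum_j(-1)^j\vf_j^{(j)}(0)$ is the integral of $\vf$ against the restriction to $W$ of the distribution $\partial^\alpha(\bg\,\delta(u))$, which is well defined by transversality. Hence two approximating families with the same distributional limit have the same limit in $\cB^{p,q}$. The last formula holds for each $\ve$ and passes to the limit.
\end{proof}

\end{document}
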